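\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Ax-Katz divisibility on arbitrary finite $p$-groups]{Ax-Katz divisibility on arbitrary finite $p$-groups: square roots and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Schauz bounded the $p$-adic valuation of the number of common zeros of maps of given functional degrees between finite commutative $p$-groups. We extend their bound to all finite $p$-groups as domains, and we add bounds whose main terms do not tend to zero as the exponent of the target grows. For commutative domains the new main term is optimal up to an absolute constant factor, for every domain, degree and target exponent. On $(\Z/p^\alpha\Z)^N$ we find the exact optimal coefficient of $N$ in three ranges, one of which contains all but finitely many degrees for any given exponents of domain and target.
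\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Notation and Terminology}
Fix a prime $p$, and let $\ord$ be the valuation on $\overline{\Q}_p$ with $\ord p=1$. The symbol $o(1)$ stands for an element of positive valuation, and $x^+:=\max(x,0)$. We fix an injective character $\psi:\Q_p/\Z_p\to\overline{\Q}_p^{\,\times}$. Its values are $1+o(1)$.

Let $G$ be a finite $p$-group, not necessarily commutative, and put $\ell(G):=\log_p\#G$. Let $I$ be the augmentation ideal of $\Lambda:=\Z_p[G]$, with $I^s:=\Lambda$ for $s\le0$. A map $f$ from $G$ to a commutative $p$-group is extended linearly to $\Lambda$. It has \textbf{(functional) degree} at most $d$ if $f(I^{d+1})=0$, that is, if all its $(d+1)$-fold differences vanish. This notion goes back to Passi \cite{Passi}, and for commutative $G$ it is that of Aichinger-Moosbauer \cite{AM}.

We study the set $Z$ of common zeros of maps
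\[f_j:G\to\Z/p^{\beta_j}\Z\quad\text{of degree at most }d_j\qquad(1\le j\le r),\]
where $\beta_j,d_j\ge1$. Put
\[d:=\max_jd_j,\qquad\beta:=\max_j\beta_j,\qquad\cB:=\sum_jd_j\frac{p^{\beta_j}-1}{p-1},\qquad\cM:=\max_jd_jp^{\beta_j-1}.\]
If $d=1$ then $Z$ is empty or a coset, so we assume $d\ge2$. Define $a\in\N$ by
\[p^a<d\le p^{a+1}.\]
The letter $A$ always denotes a commutative group $\bigoplus_{i=1}^N\Z/p^{\alpha_i}\Z$, with standard generators $\ee_i$.

\subsection{Earlier Work}
Wilson \cite{Wilson} proved the Ax-Katz Theorem \cite{Ax,Katz} over prime fields by means of finite differences, and Aichinger-Moosbauer \cite{AM} proved a Chevalley-Warning theorem for functional degrees. Clark and Schauz joined these two lines as follows.

\begin{thm}[{\cite[Thm.\ 1.6]{CS}}]\label{CS}
Let $G=A$, and let $D_1\le\dots\le D_m$ list the numbers $p^l$ for $1\le i\le N$ and $0\le l<\alpha_i$. Put $\breve\alpha:=\#\{t\mid D_t\le\cM\}$ and $\breve{\mathcal A}:=D_1+\dots+D_{\breve\alpha}$. Then
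\[\ord\#Z\ge\begin{cases}\lceil(\breve{\mathcal A}-\cB)/\cM\rceil+m-\breve\alpha&\text{if }\breve{\mathcal A}>\cB,\\ m-\max\{t\mid D_1+\dots+D_t\le\cB\}&\text{otherwise.}\end{cases}\]
\end{thm}

On $(\Z/p^\alpha\Z)^N$ the coefficient of $N$ in this bound is $\sum_{l<\alpha}\min(1,p^l/\cM)$, which tends to $0$ as $\beta\to\infty$. Two known facts suggest that more is true. For polynomials over $\Z/p^\alpha\Z$ with $\alpha\ge2$, Marshall-Ramage \cite{MR} and D.~Katz \cite{DKatz} obtained the coefficient $\alpha/2$ in every degree at least $2$; see also Li-Cao \cite{LC}. These results do not apply to maps such as $x\mapsto\binom xp$. On $(\Z/p\Z)^N$, the normal form of Tao-Ziegler \cite[Lemma 1.7]{TZ} shows that each additional power of $p$ in a denominator uses up $p-1$ units of degree.

For noncommutative $G$, the closest work known to us is that of Ward \cite{Ward} (see the account in \cite{HDH}). He determined the divisibility of the codes given by radical powers of group algebras of $p$-groups, which corresponds to $r=\beta=1$.

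\subsection{The Main Theorems}
Following Jennings \cite{Jennings}, put $J_k:=\{g\in G\mid g-1\in I^k+p\Lambda\}$. Let $D_1\le\dots\le D_m$ be the list in which $k$ occurs $\ell(J_k/J_{k+1})$ times, so that $m=\ell(G)$. For $G=A$ we have $J_k=p^{\lceil\log_pk\rceil}A$, and this is the list in Theorem \ref{CS}.

A \textbf{phase} is a map $f:G\to p^{-\beta}\Z_p/\Z_p$ of degree at most $d$. Put
\[\mu(G):=\min_{f\text{ a phase}}\ \ord\sum_{x\in G}\psi(f(x)).\]
For $D\ge1$ and $k\ge0$ put
\[T(D):=\max_{0\le j<\beta}p^j\bigl(D-j(p-1)\bigr),\qquad\tau_k:=T\bigl(\lceil d/p^k\rceil\bigr).\]
If $g\in G$ has order $p^{\alpha(g)}$, let $h(g):=a+\min(\alpha(g),a+\beta)$. We use the characteristic subgroups
\begin{gather*}
K_k:=\langle g^{p^k}\mid g^{p^{k+1}}=1\rangle,\\
H:=\langle g^{p^k}\mid k>a,\ 2k\ge h(g)\rangle,\qquad H':=\langle g^{p^k}\mid k>a,\ 2k+1\ge h(g)\rangle.
\end{gather*}

\begin{thm}\label{MAIN}
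Let $G$ be any finite $p$-group.
\begin{itemize}
\item[a)] For $0\le\theta\le1/\cM$ we have $\ord\#Z\ge\sum_{t}\min(1,\theta D_t)-\theta\cB$. In particular, the bound of Theorem \ref{CS} holds for $G$.
\item[b)] We have $\ord\#Z\ge\mu(G)-\sum_j\beta_j$, and some single map $G\to\Z/p^\beta\Z$ of degree at most $d$ has $\ord\#Z\le\mu(G)$.
\item[c)] We have
\[\mu(G)\ \ge\ \max\Bigl\{\frac{\ell(H)+\ell(H')}2,\ \ \max_{k\ge0}\frac{\ell(K_k)}{\tau_k},\ \ \frac12\sum_{k\ge0}\frac{\ell(K_k/K_{k+1})}{\tau_k}\Bigr\}.\]
\end{itemize}
\end{thm}

By b), $\mu(G)$ is the optimal main term for given $d$ and $\beta$. For commutative groups, c) determines it up to an absolute factor. Put
\[\rho(\alpha):=\begin{cases}1/\tau_{\alpha-1}&\text{if }\alpha\le a+1,\\[2pt]\alpha-a-\frac12\min\{\alpha-a,\max(\beta,2)\}&\text{if }\alpha\ge a+2.\end{cases}\]

\begin{thm}\label{ORDER}
For all $A$, $d$ and $\beta$,
\[\frac13\sum_i\rho(\alpha_i)\ \le\ \mu(A)\ \le\ 4\sum_i\rho(\alpha_i)+d(a+1).\]
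The factor $\frac13$ can be omitted if the $\alpha_i$ are all equal or all at least $a+2$.
\end{thm}

Since $\mu$ is subadditive on direct products, the limit
\[R(\alpha):=\lim_{N\to\infty}\frac{\mu((\Z/p^\alpha\Z)^N)}N=\inf_N\frac{\mu((\Z/p^\alpha\Z)^N)}N\]
exists. Thus $\ord\#Z\ge R(\alpha)N-\sum_j\beta_j$ on $(\Z/p^\alpha\Z)^N$, and no larger coefficient is possible in terms of $d$ and $\beta$. Call $\beta$ \textbf{large} if $\beta\ge\alpha+\lfloor\frac{d-1}{p-1}\rfloor$. We will see that $\beta$ is then no restriction at all.

\begin{thm}\label{RATE}
Write $\rho=\rho(\alpha)$ and $R=R(\alpha)$.
\begin{itemize}
\item[a)] Always $\rho\le R\le\min(4\rho,\rho+2)$. If $\beta$ is large, then $R\le\frac p{p-1}\rho$.
\item[b)] Let $\alpha\le a+1$, and let $\beta$ be large. Write $d-1=qp^{\alpha-1}+v$ with $0\le v<p^{\alpha-1}$, and $q+1=e+j(p-1)$ with $1\le e\le p-1$. Then $\rho=1/(ep^j)$, and
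\[R=\rho\quad\Longleftrightarrow\quad v\ge e\,\frac{p^{\alpha-1}-1}{p-1}.\]
\item[c)] Let $\alpha\ge a+2$. Put $\varepsilon:=2$ if $p$ and $\min(\alpha-a,\beta)$ are both odd, and $\varepsilon:=1$ otherwise. Then $\mu((\Z/p^\alpha\Z)^N)=\rho N$ for all $N$ in each of these cases:
\begin{itemize}
\item[(i)] $p$ is odd, $\beta\ge2$, and $d\ge2\frac{p^{a+1}-1}{p-1}$;
\item[(ii)] $\beta$ is large, and $d>p^a+\varepsilon\frac{p^a-1}{p-1}$.
\end{itemize}
\item[d)] Let $d\ge\beta p^\alpha$, and write $d=\sum_k\delta_kp^k$ in base $p$. Then
\[R=p^{1-\beta}\sum_{k<\alpha}\frac1{s_k}\prod_{l<k}\Bigl(1-\frac{\delta_l}{s_l}\Bigr),\quad\text{where }s_k:=\lfloor d/p^k\rfloor-(\beta-\alpha+k)^+(p-1).\]
\end{itemize}
\end{thm}

For example, for one map with $p=5$, $d=13$ and $\alpha=\beta=10$, Theorem \ref{CS} gives a coefficient below $1/10$, while $R=9/2$. For $p=2$, $d=4$, $\alpha=2$ and $\beta=5$ it gives $3/64$, while $R=1/2$.

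We do not determine $R$ exactly outside the cases above, and we do not optimize the term $\sum_j\beta_j$. For many equations, Theorem \ref{MAIN}\,a can be the better bound. We make no claim that Theorem \ref{MAIN}\,c is optimal for noncommutative groups.

\subsection{Schedule of the Proofs}
Section \ref{S2} lists some extensions. Section \ref{S3} turns lower bounds into a choice of weights and proves parts a) and b) of Theorem \ref{MAIN}. Section \ref{S4} contains the main new tool, Lemma \ref{pivot}, and proves part c). Section \ref{S5} constructs phases with small valuation, and Section \ref{S6} proves Theorems \ref{ORDER} and \ref{RATE}.

\section{Extending the Scope: Other Groups and Polynomials}\label{S2}

As in \cite[\S2]{CS}, a map into a noncyclic commutative $p$-group can be replaced by its coordinates. If the domain is a finite group of arbitrary order, one applies Theorem \ref{MAIN} on each coset of a Sylow $p$-subgroup.

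A polynomial of degree at most $d$ over a rng has functional degree at most $d$ \cite[Lemma 12.5]{AM}. So for any rng with additive group $(\Z/p^\alpha\Z)^N$, commutative or not, $r$ such polynomials in $n$ variables satisfy $\ord\#Z\ge N(n\rho(\alpha)-r\alpha)$, where $\rho$ is formed with $\beta=\alpha$.

\section{Reduction to a Choice of Weights}\label{S3}

\subsection{The Proof of Theorem \ref{MAIN}\,b}
By orthogonality,
\[p^{\sum\beta_j}\,\#Z=\sum_{c}\sum_{x\in G}\psi\Bigl(\sum_jc_jf_j(x)/p^{\beta_j}\Bigr),\]
where $c_j$ runs modulo $p^{\beta_j}$. This gives the lower bound. Conversely, $\sum_x\psi(f(x))=\sum_b\#f^{-1}(b)\,\psi(b)$. So if $f$ is a minimizing phase, some $f-b$ has a zero set with $\ord\#Z\le\mu(G)$.\qed

\subsection{Digits and Weights}
A \textbf{digit sequence} of $G$ consists of elements $g_i\in G_{i-1}\setminus G_i$, where $G=G_0>\dots>G_m=1$ is a chain with all indices $p$. Every element of $G$ is uniquely $g_1^{x_1}\cdots g_m^{x_m}$ with $x\in\{0,\dots,p-1\}^m$, and in $\Lambda$ it equals
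\[\sum_n\binom xnu^n,\qquad\text{where }\binom xn:=\prod_i\binom{x_i}{n_i},\quad u^n:=(g_1-1)^{n_1}\cdots(g_m-1)^{n_m}.\]
For $A$ we use the elements $p^l\ee_i$ with $l<\alpha_i$, and call $l$ the \textbf{level}. The coordinates $x_{il}$ are then the base $p$ digits of $x_i$.

The next lemma is a weighted form of Wilson's argument \cite{Wilson}. Weights of this kind also underlie \cite{AS,MSCK}.

\begin{lemma}\label{weights}
Let $w\in[0,1]^m$ and $|w|:=\sum_iw_i$.
\begin{itemize}
\item[a)] Let $f:G\to\Q_p/\Z_p$. Suppose that for all $j\ge0$ and all $n$, $p^jf(u^n)\ne0$ implies $p^j\,w\cdot n\le1$. Then $\ord\sum_x\psi(f(x))\ge|w|$.
\item[b)] Let $h_\nu:G\to\Z/p\Z$ and $0\le\delta_\nu\le1$. Suppose that $h_\nu(u^n)\ne0$ implies $w\cdot n\le\delta_\nu$. Then the number of common zeros of the $h_\nu$ has valuation at least $|w|-\sum_\nu\delta_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
An integer-valued polynomial of $w$-weighted degree at most $s$ is a $\Z$-combination of the $\binom xn$ with $w\cdot n\le s$. Say that a function on $G$ has \emph{defect} $\delta$ if it is a finite sum $\sum_na_n\binom xn$ with $\ord a_n\ge\frac{w\cdot n}{p-1}-\delta$. Then defects add under multiplication. The sum of $\binom xn$ over $G$ is $\prod_i\binom p{n_i+1}$. It vanishes if some $n_i\ge p$, and otherwise has valuation $\#\{i\mid n_i<p-1\}$. Hence the sum of a function of defect $\delta$ has valuation at least $|w|-\delta$.

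a) The function $\psi\circ f$ is the product of the functions $\psi(c\binom xn)$ with $c=f(u^n)\neq0$. If $c$ has order $p^{j+1}$, then $\pi:=\psi(c)-1$ has valuation $1/(p^j(p-1))$. So $\psi(c\binom xn)=\sum_l\pi^l\binom{\binom xn}l$ has defect $0$.

b) Lift the coefficients of $h_\nu$ to $\{0,\dots,p-1\}$, obtaining a polynomial $\tilde h$. The indicator of $h_\nu=0$ is $\sum_lc_l\binom{\tilde h}l$, where $c_l:=p^{-1}\sum_{\zeta^p=1}(\zeta-1)^l\in\Z$. Since $\ord c_l\ge(\frac l{p-1}-1)^+\ge\delta_\nu(\frac l{p-1}-1)$, this indicator has defect $\delta_\nu$.
\end{proof}

\subsection{The Proof of Theorem \ref{MAIN}\,a}
As in \cite{LC}, we split each congruence into congruences modulo $p$. By Lucas' theorem, $f_j=0$ if and only if all the digits $h_{jl}:=\binom{f_j}{p^l}\bmod p$ with $l<\beta_j$ vanish.

For $x,y_1,\dots,y_s\in G$, the function $z\mapsto f_j(xy_1^{z_1}\cdots y_s^{z_s})$ on $\{0,1\}^s$ lifts to an integer polynomial $F$ of degree at most $d_j$. The alternating sum of $\binom{F(z)}{p^l}$ over $\{0,1\}^s$ vanishes when $s>d_jp^l$. So $h_{jl}$ has degree at most $d_jp^l$.

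Choose a digit sequence whose chain refines $(J_k)$. Then $u^n\in I^{D\cdot n}+p\Lambda$, so $h_{jl}(u^n)\ne0$ implies $D\cdot n\le d_jp^l$. Lemma \ref{weights}\,b, with $w_t=\min(1,\theta D_t)$ and $\delta_{jl}=\theta d_jp^l$, gives the inequality.

The choice $\theta=1/\cM$ gives the first case of Theorem \ref{CS}. In the second case let $t$ be the maximum there. We may assume $t<m$. Then $D_{t+1}>\cM$, and $\theta=1/D_{t+1}$ gives $\ord\#Z>m-t-1$.\qed

\section{Products in the Group Ring}\label{S4}

Every phase vanishes on the ideal $\fa:=I^{d+1}+p^\beta\Lambda$, and left translates of phases are phases.

\subsection{Trading Powers of $p$ for Powers of $I$}
Fix $k\ge0$ and put $\lambda:=(p-1)p^k$. Let $V^s$ be the sum of the ideals $p^iI^m$ with $\lambda i+m\ge s$, so that $V^sV^{s'}\subseteq V^{s+s'}$. For $g\in G$ and $t=g-1$ put
\[u_l(g):=g^{p^l}-1=\sum_{m\ge1}\binom{p^l}mt^m.\]
We have $\ord\binom{p^l}m=l-\ord m$. The function $b\mapsto p^b-\lambda b$ on $\N$ decreases strictly up to $k$, has equal values at $k$ and $k+1$, and then increases strictly. Therefore
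\begin{equation}\label{newton}
\lambda\ord\binom{p^l}m+m\ \text{ is least exactly at }\begin{cases}m=p^l&\text{if }l\le k,\\m\in\{p^k,p^{k+1}\}&\text{if }l>k.\end{cases}
\end{equation}
In particular $u_l(g)\in V^{p^l}$ for $l\le k$, and $u_l(g)\in V^{p^k+(l-k)\lambda}$ for $l\ge k$.

\begin{lemma}\label{pivot}
If $l\ge k$, $c\ge1$ and $g^{p^{l+c}}=1$, then $V^s\,u_l(g)\,V^{s'}\subseteq I^{s+s'+1-(c-1)\lambda}$.
\end{lemma}

\begin{proof}
The polynomial $\Psi:=((1+t)^{p^{l+c}}-1)/((1+t)^{p^l}-1)$ annihilates $u_l(g)$. It is a product of $c$ cyclotomic polynomials in $1+t$, each of which has constant term $p$ and lies in $(p,t^\lambda)$. So next to $u_l(g)$ we may replace $p^c$ by a $\Z$-combination of monomials $p^it^m$ with $m\ge1$ and $\lambda i+m\ge c\lambda$.

Consider an element of $p^iI^{m'}u_l(g)I^{m''}$, where $m:=m'+m''$ satisfies $\lambda i+m\ge s+s'$. If $m\ge s+s'-(c-1)\lambda$, it lies in the required ideal because $u_l(g)\in I$. Otherwise $i\ge c$, and the replacement increases $m$ without decreasing $\lambda i+m$. Descending induction on $m$ finishes the proof.
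\end{proof}

The \textbf{weight} of a product of factors $u_l(\cdot)$ is the sum of the corresponding $p^l$.

\begin{cor}\label{budget}
Let $f:G\to\Q_p/\Z_p$ have degree at most $d$.
\begin{itemize}
\item[a)] Let $U$ be a product of weight $W$ of factors $u_l(\cdot)$ with $l\le k$, one of which is $u_k(g)$ with $g^{p^{k+1}}=1$. If $p^jf(U)\ne0$, then $W-p^k+j(p-1)p^k\le d-1$.
\item[b)] If $G$ has exponent at most $p^\alpha$, $\beta$ is large and $f(1)=0$, then $f$ is a phase.
\end{itemize}
\end{cor}

\begin{proof}
Part a) is the case $c=1$ of the lemma. For b), the case $k=l=0$, $c=\alpha$ gives $p^\beta(g-1)\in I^{1+(\beta-\alpha+1)(p-1)}\subseteq I^{d+1}$.
\end{proof}

\subsection{Elements of Order $p$}
The following proposition gives the last two bounds in Theorem \ref{MAIN}\,c.

\begin{prop}\label{short}
For every phase $f$, the sum of $\psi\circ f$ over a coset of $K_k$ has valuation at least $\ell(K_k)/\tau_k$. The sum over a coset of $K_0$ has valuation at least $\frac12\sum_k\ell(K_k/K_{k+1})/\tau_k$.
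\end{prop}

\begin{proof}
By translation we may take the trivial coset. The sets $X_k:=\{g^{p^k}\mid g^{p^{k+1}}=1\}$ are closed under conjugation, and $X_{k+1}\subseteq X_k$.

Let $U<K_k$ be a proper subgroup generated by $U\cap X_k$, and take a chain $U=U_0\lhd U_1\lhd\dots\lhd G$. Let $i$ be least such that $U_i\setminus U$ contains some $z\in X_k$. Then $z$ normalizes $U_{i-1}\cap X_k=U\cap X_k$, and hence $U$. So $U$ has index $p$ in $\langle U,z\rangle$. Working upwards, we obtain a digit sequence of $K_0$ whose chain passes through all $K_k$, and in which the digits between $K_{k+1}$ and $K_k$ lie in $X_k$. We say that these digits have level $k$.

Suppose that $p^jf(u^n)\ne0$ with $n\ne0$. Then $j<\beta$. If $u^n$ involves only digits of $K_k$, each factor has the form $u_k(g)$ with $g^{p^{k+1}}=1$. Corollary \ref{budget}\,a gives $|n|\le\lceil d/p^k\rceil-j(p-1)$, so $p^j|n|\le\tau_k$. Lemma \ref{weights}\,a with constant weight $1/\tau_k$ proves the first claim.

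For the second claim, give level $l$ the weight $1/(2\tau_l)$. Let $k$ be the highest level in $u^n$, and put $E:=d-j(p-1)p^k$. By Corollary \ref{budget}\,a, after one factor of level $k$ is removed, the others satisfy $\sum p^l\le E-1$. For $l\le k$ we have $\tau_l\ge p^j\lceil E/p^l\rceil$, so $p^j/\tau_l\le\min(1,p^l/E)$. Hence $p^j\,w\cdot n\le\frac12(1+\frac{E-1}E)<1$.
\end{proof}

\subsection{The Square Root Bound}
We complete the proof of Theorem \ref{MAIN}\,c. Use the filtration with $\lambda=(p-1)p^a$, so that $d\le p^a+\lambda$. For $k>a$,
\begin{equation}\label{deep}
u_k(g)\in p^{k-a}I+I^{p^{a+1}}.
\end{equation}
We claim that for $k,l>a$ and $j\ge0$,
\begin{equation}\label{hess}
j+k+l\ge\min(h(g),h(g'))\quad\Longrightarrow\quad p^j\,u_k(g)\,\Lambda\,u_l(g')\subseteq\fa.
\end{equation}
If the minimum is $2a+\beta$, this follows from \eqref{deep}. Suppose that it is $a+\alpha(g)$; the case of $g'$ is symmetric. We may assume $k<\alpha(g)$, since otherwise $u_k(g)=0$. Lemma \ref{pivot} with $c=\alpha(g)-k$ places the product in $I^s$, where
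\[s=p^a+1+\lambda\bigl(j+k+l-a-\alpha(g)+1\bigr)>d.\]

Let $\fh$ and $\fh'$ be the two-sided ideals generated by the elements $z-1$ with $z\in H$ and $z\in H'$, respectively. By \eqref{hess}, $\fh'\fh\subseteq\fa$ and $p\fh'^2\subseteq\fa$. Since $\fh'\subseteq p\Lambda+I^d$ by \eqref{deep}, also $\fh'^3\subseteq\fa$.

Let $f$ be a phase. The map $b(z,z'):=f((z-1)(z'-1))$ on $H'\times H'$ is thus a homomorphism in each variable. Its right kernel $Y$ contains $H$, and $f-f(1)$ is a homomorphism on $Y$. For $\sigma:=\sum_{z\in H'}\psi(f(z))$ and its conjugate $\bar\sigma:=\sum_{z\in H'}\psi(-f(z))$ we get
\[\sigma\bar\sigma=\sum_{z'}\psi\bigl(f(z')-f(1)\bigr)\sum_z\psi\bigl(b(z,z')\bigr)\in\{0,\ \#H'\cdot\#Y\}.\]
The two sums are Galois conjugate over $\Q_p$, so they have the same valuation. Hence $\ord\sigma\ge\frac12(\ell(H)+\ell(H'))$. The same holds on every coset of $H'$.\qed

\subsection{Large Degrees}
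Theorem \ref{RATE}\,d needs one more estimate.

\begin{lemma}\label{top}
Let $f$ be a phase on $A$, and let $u^n$ have weight $W$ and highest level $k$.
\begin{itemize}
\item[a)] If $0\le\nu<\beta$ and $p^{\beta-1-\nu}f(u^n)\ne0$, then $W\le d+\nu(p-1)p^k$.
\item[b)] If $p^{\beta-1}f(u^n)\ne0$ and $u_k(\ee_i)$ is a factor of $u^n$, then $W\le d-(\beta-\alpha_i+k)^+(p-1)p^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) holds because $u^n\in V^W$ and $V^{(\beta-1)\lambda+d+1}\subseteq\fa$.

For b), put $c:=\alpha_i-k$ and $t:=u_0(\ee_i)$. By a) we may assume $\beta>c$. Modulo $p$ we have $u^n\in t^{p^k}I^{W-p^k}$. So it suffices to show that $p^{\beta-1}t^{p^k}$ lies in the ideal $(p^\beta,t^{p^k+(\beta-c)\lambda})$.

By \eqref{newton}, the relation $u_{\alpha_i}(\ee_i)=0$ expresses $p^ct^{p^k}$ as a $\Z_p$-combination of monomials $p^jt^m$ for which $(\lambda j+m,m)$ is lexicographically larger. Consider the monomials with $\lambda j+m\ge(\beta-1)\lambda+p^k$. Those with $j\ge\beta$ or $m\ge p^k+(\beta-c)\lambda$ lie in the ideal. The finitely many others have $j\ge c$ and $m\ge p^k$, so they can be rewritten. This process terminates.
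\end{proof}

\section{Phases with Small Valuation}\label{S5}

\subsection{Products of Digits}
Suppose that $F_b:X\to\Z/p^{\gamma_b}\Z$ are maps on a finite set with $\sum_X\prod_bF_b^{p-1}\not\equiv0\pmod p$. Since $(\zeta^F-1)/(\zeta-1)=F+o(1)$ for a root of unity $\zeta\neq1$ of $p$-power order,
\begin{equation}\label{cover}
\prod_b\bigl(\psi(F_b/p^{\gamma_b})-1\bigr)^{p-1}=\pi\varphi,\qquad\ord\pi=\sum_bp^{1-\gamma_b},
\end{equation}
where $\varphi$ takes integral values and $\sum_X\varphi$ is a unit. Expanding the product shows that
\begin{equation}\label{cover2}
\ord\sum_X\psi\Bigl(\sum_bc_bF_b/p^{\gamma_b}\Bigr)\le\sum_bp^{1-\gamma_b}\quad\text{for some integers }c_b.
\end{equation}
Compare the covering arguments in \cite{MSCK}.

Now let $t$ be an indeterminate, put $u_l:=(1+t)^{p^l}-1$, and let $[t^n]$ denote a coefficient. Define
\[\Phi_{\alpha,n}(x_1,\dots,x_s):=[t^n]\,\frac{\prod_{i=1}^s\bigl((1+t)^{x_i}-1\bigr)}{u_\alpha}.\]
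This is a polynomial of degree at most $n+1$ that vanishes at $0$. Modulo $\Z_p$ it has period $p^\alpha$ in each variable. So it defines a map $(\Z/p^\alpha\Z)^s\to\Q_p/\Z_p$ of degree at most $n+1$.

\begin{lemma}\label{coef}
Let $k<\alpha$, $c:=\alpha-k$ and $\lambda:=(p-1)p^k$. Let $U$ be a product of weight $W$ of factors $u_l$ with $l\le k$, including $u_k$. Put $j:=(n-W+p^k)/\lambda$. Then $\ord\,[t^n](U/u_\alpha)\ge-c-j$. If $j\in\N$, this coefficient is $(-1)^jp^{-c-j}(1+o(1))$.
\end{lemma}

\begin{proof}
Substitute $t=\varpi y$, where $\varpi^\lambda=p$. By \eqref{newton} and the congruence $\binom{p^\alpha}{p^b}/p^{\alpha-b}\equiv1\pmod p$, we have modulo $\varpi$
\[\varpi^{-p^l}u_l\equiv y^{p^l}\quad(l\le k),\qquad\varpi^{-c\lambda-p^k}u_\alpha\equiv y^{p^k}(1+y^\lambda).\]
By Gauss's lemma the polynomial $\varpi^{-c\lambda}u_\alpha/u_k$ is integral and reduces to $1+y^\lambda$. So $\varpi^{c\lambda+p^k-W}U/u_\alpha$ is an integral power series that reduces to $y^{W-p^k}/(1+y^\lambda)$. Now use $[t^n]=\varpi^{-n}[y^n]$.
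\end{proof}

\begin{lemma}\label{bin}
Let $E$ be a nonempty set of digit positions $(i,l)$ of $A$, with highest level $k$. Let $b,c\ge1$, with $c\le\alpha_i-l$ for all $(i,l)\in E$. There is a map $F_E:A\to\Z/p^b\Z$ with $F_E\equiv\pm\prod_Ex_{il}\pmod p$ and of degree at most
\[\sum_{(i,l)\in E}p^l+(b-c)^+(p-1)p^k.\]
If $c=1$, then $F_E$ depends only on the digits in $E$.
\end{lemma}

\begin{proof}
Let $s:=\#E$. If $b\le c$, put $F:=z_1\cdots z_s$. Otherwise put $F:=p^b\Phi_{c,n}$ with $n:=s-1+(b-c)(p-1)$. In this case $F$ is a combination of the $\binom zm$ with all $m_i\ge1$ and $|m|\le n+1$, and the coefficients are $p^b[t^n](t^{|m|}/u_c)$. By Lemma \ref{coef} with $k=0$, they have valuation at least $(|m|-s)/(p-1)$, and the one with $|m|=s$ is $\pm1+o(1)$.

In both cases $F$ defines a map $(\Z/p^c\Z)^s\to\Z/p^b\Z$ congruent to $\pm z_1\cdots z_s$ modulo $p$. Substitute for the variables the functions $\binom{x_i}{p^l}$, $(i,l)\in E$. These are congruent to $x_{il}$ modulo $p$, and by Vandermonde's identity they have period $p^{l+c}$ modulo $p^c$. The resulting polynomial has the stated degree.
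\end{proof}

\subsection{Stationary Phase}
The next lemma is an instance of the classical $p$-adic method of stationary phase.

\begin{lemma}\label{stat}
Let $\gamma\ge2$. Put $\varepsilon:=2$ if $p$ and $\gamma$ are odd, and $\varepsilon:=1$ otherwise. Let $F\in\Q_p[z]$ satisfy $F'\in Qz+p\Z_p[z]$ with $Q\in\Z$. Then $F/p^\gamma$ has period $p^\gamma$ modulo $\Z_p$, and
\[\sum_{z\bmod p^\gamma}\psi\bigl(F(z)/p^\gamma\bigr)=\sigma_0\bigl(Q^{(p-1)/\varepsilon}+o(1)\bigr),\]
where $\sigma_0$ depends only on $p$ and $\gamma$, and $\ord\sigma_0=\gamma/2$.
\end{lemma}

\begin{proof}
For $i\ge3$ we have $F^{(i)}/(i-1)!\in p\Z_p[z]$. So for $m\ge1$,
\[F(z+p^my)\equiv F(z)+p^mF'(z)y+\tfrac12p^{2m}F''(z)y^2\pmod{p^{2m+1}}.\]
This gives the periodicity. Now take $m=\lfloor\gamma/2\rfloor$, and sum over $z\bmod p^m$ and $y\bmod p^{\gamma-m}$. If $p\nmid Q$, then $F'$ permutes the residues modulo $p^m$. If $p\mid Q$, then $F'$ modulo $p^m$ has period $p^{m-1}$.

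Let $\gamma=2m$. The sum over $y$ has the value $p^m\psi(F(z)/p^\gamma)$ if $F'(z)\equiv0\pmod{p^m}$, and vanishes otherwise. For $p=2$ the condition is $F'(z)\equiv2^{m-1}Q$ instead. The number of such $z$ is $Q^{p-1}$ modulo $p$. So we may take $\sigma_0=p^m$.

Let $\gamma=2m+1$. The sum over $y$ vanishes unless $F'(z)=p^mb$ with $b\in\Z_p$. In that case it equals
\[p^m\psi\bigl(F(z)/p^\gamma\bigr)\sum_{y=0}^{p-1}\psi\Bigl(\frac{F''(z)y^2}{2p}+\frac{by}p\Bigr).\]
If $p\mid Q$, the last sum is $0$ or $p$. If $p\nmid Q$, there is exactly one such $z$, and the last sum is $\mathfrak g\,(Q^{(p-1)/\varepsilon}+o(1))$. Here $\mathfrak g:=\sum_{y=0}^{p-1}\psi(y^2/2p)$ is the quadratic Gauss sum, or $1+\sqrt{-1}$ for $p=2$, and has valuation $\frac12$. Take $\sigma_0=p^m\mathfrak g$.
\end{proof}

We apply this by means of the following fact, valid for every $k\ge0$ and $0\le y,v<p^k$:
\begin{equation}\label{local}
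\binom{y+p^kz}{p^k+v}\in\binom yvz+p\Z_p[z].
\end{equation}
It follows from Vandermonde's identity. Indeed, for $0<i<2p^k$ the polynomial $\binom{p^kz}i=\frac{p^kz}i\prod_{0<j<i}(\frac{p^kz}j-1)$ lies in $\Z_p[z]$. Modulo $p$ it is $z$ for $i=p^k$ and $0$ otherwise. The term $i=0$ vanishes since $y<p^k$.

\section{The Proofs of Theorems \ref{ORDER} and \ref{RATE}}\label{S6}

\subsection{The Proof of Theorem \ref{ORDER}}
In $A$ we have $\ell(K_k)=\#\{i\mid\alpha_i>k\}$. So Theorem \ref{MAIN}\,c gives $2\mu(A)\ge\sum_{\alpha_i\le a+1}\rho(\alpha_i)$. If all $\alpha_i$ equal some $\alpha\le a+1$, it gives $\mu(A)\ge N\rho(\alpha)$.

For $\alpha_i\ge a+2$, let $h=h(\ee_i)$. Then $H$ contains $p^k\ee_i$ with $k=\max(a+1,\lceil h/2\rceil)$, and $H'$ contains $p^{k'}\ee_i$ with $k'=\max(a+1,\lfloor h/2\rfloor)$. Since $\alpha_i-\frac12(k+k')=\rho(\alpha_i)$, we get $\mu(A)\ge\sum_{\alpha_i\ge a+2}\rho(\alpha_i)$. The lower bounds follow.

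For the upper bound, let $l\le a$ and $D=\lfloor d/p^l\rfloor$, and write $T(D)=p^js$ with $s=D-j(p-1)$ and $j<\beta$. Group the digits of level $l$ into sets of size $s$, leaving fewer than $d$ over. Apply Lemma \ref{bin} to each set, with $c=1$ and $b=j+1$. The resulting maps have degree at most $d$ and do not depend on the ungrouped digits. So \eqref{cover2} yields
\begin{equation}\label{crude}
\mu(A)\le\sum_i\sum_{l<\alpha_i}\omega_l+d(a+1),\qquad\omega_l:=\begin{cases}1/T(\lfloor d/p^l\rfloor)&\text{if }l\le a,\\1&\text{if }l>a.\end{cases}
\end{equation}
We have $T(pD)\ge pT(D)$. Also $T(D+1)\le2T(D)$, because the maximum defining $T(D+1)$ is attained at some $j$ with $D+1-j(p-1)\ge2$: the value $1$ at $j$ ties with the value $p$ at $j-1$. So $\omega_{l-1}\le\omega_l/p$ and $\omega_l\le2/\tau_l$ for $l\le a$. Hence $\sum_{l<\alpha}\omega_l$ is at most $4\rho(\alpha)$ if $\alpha\le a+1$. Otherwise it is at most $\alpha-a+1\le3\rho(\alpha)$.\qed

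\medskip
From now on $A=(\Z/p^\alpha\Z)^N$. We have just shown that $\rho\le R\le4\rho$.

\subsection{The Proof of Theorem \ref{RATE}\,c}
By subadditivity it suffices to find a phase on $\Z/p^\alpha\Z$ whose sum has valuation $\rho$. Put $\gamma:=\min(\alpha-a,\beta)\ge2$. We apply Lemma \ref{stat} to $F(z)=p^\gamma f(y+p^az)$ for each $0\le y<p^a$, using \eqref{local}.

In case (i), let $v=\frac{p^a-1}{p-1}$ and $f(x)=p^{-\gamma}\binom x{p^a+v}^2$. Then $Q=2\binom yv^2$. By Lucas' theorem, $\sum_yQ^{(p-1)/\varepsilon}\equiv2^{(p-1)/\varepsilon}(p-1)^a\not\equiv0\pmod p$.

In case (ii) we have $\gamma=\alpha-a$. Let $v=\varepsilon\frac{p^a-1}{p-1}$ and
\begin{equation}\label{prim}
f(x)=p^{-\alpha}\int_0^x\binom s{p^a+v}\,ds.
\end{equation}
Then $Q=\binom yv$, and $\sum_yQ^{(p-1)/\varepsilon}\equiv\bigl(\sum_{b=0}^{p-1}\binom b\varepsilon^{(p-1)/\varepsilon}\bigr)^a\not\equiv0\pmod p$, since the summand has degree exactly $p-1$ in $b$.

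In both cases $f$ has period $p^{a+\gamma}$ modulo $\Z_p$ and degree at most $d$. It is a phase; in case (ii) this uses Corollary \ref{budget}\,b. Its sum over $\Z/p^\alpha\Z$ has valuation $(\alpha-a-\gamma)+\gamma/2=\rho$.\qed

\subsection{The Proof of Theorem \ref{RATE}\,a}
We first show $R\le\rho+2$. If $\alpha\le a+1$, then $\rho\le\frac12$ and $R\le4\rho$ suffices. If $\alpha\ge a+2$ and $\beta=1$, use $R\le\alpha-a+1$.

Otherwise put $k:=(a-1)^+$ and $\gamma:=\min(\alpha-k,\beta)$. Pair off the variables, and use the phase $p^{-\gamma}\binom x{p^k}\binom{x'}{p^k}$ on each pair. By \eqref{local}, $z\mapsto\binom{y+p^kz}{p^k}$ permutes the residues modulo $p^\gamma$. So the sum over each coset of $p^kA$ is exactly $p^{N(\alpha-k-\gamma/2)}$. Adding a phase on $A/p^kA$ from \eqref{crude} gives
\[R\le\alpha-k-\gamma/2+\sum_{l<k}\omega_l\le\rho+2.\]

Now let $\beta$ be large. For $D\le d$, write $D=e+j(p-1)$ with $1\le e\le p-1$. Comparing consecutive terms in the definition of $T$ gives $T(D)=ep^j$. For $1\le l\le a$ we have $\lceil d/p^{l-1}\rceil\ge\lceil d/p^l\rceil+p-1$, and hence $\tau_{l-1}\ge p\tau_l$.

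Put $\mathcal O:=\Z_p[\psi(p^{-\beta})]$, and let $\mathcal P(A)$ be the $\mathcal O$-span of the functions $\psi\circ f$ for phases $f$. It is a translation-invariant algebra. Let $\kappa(A)$ be the least valuation of an element $c\in\mathcal O$ such that $c\mathbf 1_{\{0\}}\in\mathcal P(A)$. For a subgroup $C$ and a phase $f$, multiplying $\psi\circ f$ by a multiple of $\mathbf 1_C$ and summing gives
\begin{equation}\label{tower}
\mu(A)\le\kappa(A/C)+\ord\sum_C\psi\circ f.
\end{equation}

Let $(p-1)!$ divide $N$, and put $A_k:=(\Z/p^k\Z)^N$. We claim that
\[\kappa(A_{k+1})\le\kappa(A_k)+N/\tau_k\qquad(k\le a,\ k<\alpha).\]
Write $\lceil d/p^k\rceil=q+1=e+j(p-1)$. Split the variables into groups of $e$, and use the phase $\Phi_{k+1,qp^k}$ on each group. On $C:=p^kA_{k+1}$, with $x=p^kz$, its coefficient at $\binom zm$ is $[t^{qp^k}](u_k^{|m|}/u_{k+1})$ if all $m_i\ge1$, and $0$ otherwise. By Lemma \ref{coef} it therefore has the form $F/p^{j+1}$ with $F\equiv\pm z_1\cdots z_e\pmod p$.

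By \eqref{cover}, $\mathcal P(A_{k+1})$ contains a function that restricts to $\pi\varphi$ on $C$, where $\ord\pi=N/\tau_k$ and $\sum_C\varphi$ is a unit. The ring $\mathcal O[C]$ is local, so the translates of $\varphi$ span all $\mathcal O$-valued functions on $C$. Multiplying by a multiple of $\mathbf 1_C$ pulled back from $A_k$ proves the claim.

If $\alpha\le a+1$, then \eqref{tower} with $C=0$ gives $R\le\sum_{l<\alpha}1/\tau_l\le\frac p{p-1}\rho$. If $\alpha\ge a+2$, take $C=p^aA$, and use \eqref{prim} with $v=0$ in each variable. Lemma \ref{stat} with $Q=1$ gives
\[R\le\rho+\sum_{l<a}1/\tau_l\le\rho+\frac1{2(p-1)}\le\frac p{p-1}\rho.\qed\]

\subsection{The Proof of Theorem \ref{RATE}\,b}
Put $k:=\alpha-1$ and $v_0:=e\frac{p^k-1}{p-1}$. We saw above that $\tau_k=ep^j$. Digits of level $k$ will be called top digits.

\smallskip\noindent\textbf{Case 1, $v<v_0$:} For a small $\eta>0$, give level $l<k$ the weight $\eta p^l$, and level $k$ the weight $\rho-\eta v/e$. Suppose that $f$ is a phase with $p^if(u^n)\ne0$, and that $u^n$ has $s$ top factors. Then $i<\beta$ and $|n|\le d$. If $s\ge1$, Corollary \ref{budget}\,a gives $s\le q+1-i(p-1)$, so $p^is\le\tau_k$.

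If $p^is<\tau_k$, then $p^i\,w\cdot n\le1$ for small $\eta$, uniformly in $N$. If $p^is=\tau_k$, then $s=q+1-i(p-1)\ge e$, and the same corollary shows that the other factors have total weight at most $v$. So again $p^i\,w\cdot n\le1$. Lemma \ref{weights}\,a gives $R\ge\rho+\eta(v_0-v)/e>\rho$.

\smallskip\noindent\textbf{Case 2, $v\ge v_0$:} Consider the phase $\Phi:=\Phi_{\alpha,\,qp^k+v_0}$ in $s:=e(k+1)$ variables, and put $W_0:=e(1+p+\dots+p^k)$. Expand $\Phi$ in the digits of its variables, using $(1+t)^{x_i}=\prod_l(1+u_l)^{x_{il}}$. Only terms involving a digit of every variable occur.

By Lemma \ref{coef}, a term of weight $W$ that contains a top digit has a coefficient of valuation at least $-1-j-(W_0-W)/\lambda$, where $\lambda=(p-1)p^k$. Here $W_0-W<\lambda$, and valuations of rational numbers are integers. So
\[\Phi(x)=\Phi(\bar x)+\Gamma(x)/p^{j+1},\]
where $\bar x$ is $x$ with its top digits replaced by $0$, and $\Gamma$ takes values in $\Z_p$. Modulo $p$, $\Gamma$ is a polynomial in the digits of weight at most $W_0$. Its part of weight $W_0$ is $\pm\sum x^m/m!$, over those $m$ of weight $W_0$ that involve a top digit and a digit of every variable.

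Take blocks $0,1,\dots,M+k-1$ of $e$ variables each. For $0\le b<M$, let $\Phi_b$ and $\Gamma_b$ be these functions on the blocks $b,\dots,b+k$. Call the digits of level $l$ in block $b+l$ \emph{active}, for $0\le b<M$ and $0\le l\le k$. Let $X$ be the set of points at which all other digits vanish. We claim that
\begin{equation}\label{nonvan}
\sum_X\prod_b\Gamma_b^{p-1}\not\equiv0\pmod p.
\end{equation}

Let $\mathfrak m$ be the product of the $(p-1)$st powers of all active digits. It has weight $(p-1)MW_0$ and degree $(p-1)Ms$. By weight, the sum is congruent up to sign to the coefficient of $\mathfrak m$. To produce $\mathfrak m$, each factor $\Gamma_b$ must contribute a term of weight $W_0$ and of degree exactly $s$. Such a term has one digit from each variable. It has $e$ digits of each level, because $s$ is the base $p$ digit sum of $W_0$.

Give a digit of level $l$ in block $i$ the score $il$. Among these terms of $\Gamma_b$, the total score is uniquely maximal when block $b+l$ supplies level $l$. The product of the maximal terms is $\mathfrak m$. So $\mathfrak m$ arises in just one way, with coefficient $\pm1$. This proves \eqref{nonvan}.

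By \eqref{cover2} there are integers $c_b$ such that $S':=\sum_X\psi(\sum_bc_b\Gamma_b/p^{j+1})$ has valuation at most $M/p^j$. Put $f:=\sum_bc_b\Phi_b$ and $S:=\sum_X\psi\circ f$. Fix $\bar x$, and sum over the $eM$ active top digits. These form the subgroup $K_k$ of the group spanned by the blocks $k,\dots,M+k-1$. By Proposition \ref{short}, each such partial sum of $S$ has valuation at least $eM/\tau_k=M/p^j$. It differs from the corresponding partial sum of $S'$ by the factor $\psi(f(\bar x))=1+o(1)$. Hence $\ord(S-S')>M/p^j$, and $\ord S\le M/p^j$.

Finally, $X$ is a union of cosets of the subgroup spanned by the blocks $k,\dots,M-1$. On one of these cosets the sum has valuation at most $M/p^j$. So $R\le M/(p^je(M-k))$ for all $M>k$, and $R\le\rho$.\qed

\subsection{The Proof of Theorem \ref{RATE}\,d}
Put $w_k:=s_k^{-1}\prod_{l<k}(1-\delta_l/s_l)$. From the definitions,
\[s_k\ge\beta+p-1,\qquad s_{k-1}-\delta_{k-1}\ge ps_k,\qquad w_k\ge pw_{k-1},\qquad s_kw_k+\sum_{l<k}\delta_lw_l=1.\]
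Call a collection of digits \emph{standard of level $k$} if it has $s_k$ digits of level $k$ and $\delta_l$ digits of each level $l<k$, and no others. Its weight is $d-(\beta-\alpha+k)^+(p-1)p^k$.

For the lower bound we apply Lemma \ref{weights}\,a to the weights $p^{1-\beta}w_k$. We must show that $p^{\beta-1-\nu}f(u^n)\ne0$ implies $w\cdot n\le p^\nu$. Let $u^n$ have weight $W$ and highest level $k$.

If $\nu=0$, Lemma \ref{top}\,b shows that $W$ is at most the weight of a standard collection of level $k$. Add digits of level $0$ until equality holds. Then merge $p$ digits of a level $l<k$ into one of level $l+1$ for as long as possible. These steps do not decrease $w\cdot n$, and they end with a standard collection. So $w\cdot n\le1$.

If $\nu\ge1$, then $w\cdot n\le W/(p^ks_k)$, and Lemma \ref{top}\,a gives
\[W/p^k<s_k+1+(\beta-1+\nu)(p-1)\le s_k+\nu(p-1)(\beta+1)\le p^\nu s_k.\]

For the upper bound, define rational numbers $y_{\alpha-1},\dots,y_0$ by $s_ly_l+\delta_l\sum_{k>l}y_k=1$. Since $\sum_k1/s_k<1/(p-1)$, descending induction gives $0\le y_l\le1/s_l$. For suitable $N$ we can therefore partition the digits of $A$ into standard collections, $Ny_k$ of them of level $k$. Lemma \ref{bin}, with $b=\beta$ and $c=\alpha-k$, attaches a map of degree at most $d$ to each. By \eqref{cover2},
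\[R\le p^{1-\beta}\sum_ky_k=p^{1-\beta}\sum_ky_k\Bigl(s_kw_k+\sum_{l<k}\delta_lw_l\Bigr)=p^{1-\beta}\sum_lw_l.\qed\]

\begin{thebibliography}{99}
\bibitem{AS} A. Adolphson and S. Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley-Warning}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 545--556.
\bibitem{AM} E. Aichinger and J. Moosbauer, \emph{Chevalley-Warning type results on abelian groups}, J. Algebra 569 (2021), 30--66.
\bibitem{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964), 255--261.
\bibitem{CS} P. L. Clark and U. Schauz, \emph{Functional degrees and arithmetic applications III: Beyond prime exponent}, Math. Proc. Cambridge Philos. Soc. 179 (2025), 409--438; numbering as in arXiv:2311.10527.
\bibitem{HDH} H. Huang, H. Deng and S. Hu, \emph{Divisibility of trace codes}, arXiv:2605.19857.
\bibitem{Jennings} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. 50 (1941), 175--185.
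\bibitem{DKatz} D. J. Katz, \emph{Point count divisibility for algebraic sets over $\Z/p^\ell\Z$ and other finite principal rings}, Proc. Amer. Math. Soc. 137 (2009), 4065--4075.
\bibitem{Katz} N. M. Katz, \emph{On a theorem of Ax}, Amer. J. Math. 93 (1971), 485--499.
\bibitem{LC} W. Li and W. Cao, \emph{Zeros of polynomials over finite Witt rings}, arXiv:2310.15637.
\bibitem{MR} M. Marshall and G. Ramage, \emph{Zeros of polynomials over finite principal ideal rings}, Proc. Amer. Math. Soc. 49 (1975), 35--38.
\bibitem{MSCK} O. Moreno, K. W. Shum, F. N. Castro and P. V. Kumar, \emph{Tight bounds for Chevalley-Warning-Ax-Katz type estimates, with improved applications}, Proc. London Math. Soc. 88 (2004), 545--564.
\bibitem{Passi} I. B. S. Passi, \emph{Polynomial maps on groups}, J. Algebra 9 (1968), 121--151.
\bibitem{TZ} T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012), 121--188.
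\bibitem{Ward} H. N. Ward, \emph{Divisors of codes of Reed-Muller type}, Discrete Math. 131 (1994), 311--323.
\bibitem{Wilson} R. M. Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. 306 (2006), 3154--3165.
\end{thebibliography}

\end{document}
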